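\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Mono}{\mathrm{Mono}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Man}{\mathrm{Man}}
\newcommand{\Disc}{\mathrm{Disc}}
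\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\STop}{\mathrm{STop}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Manifold bundles in a fixed dimension]{Characteristic classes of manifold bundles\\ in a fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that for the interior $M$ of any compact connected smooth manifold, the stable rational characteristic classes of topological $M \times \bR^k$-bundles acquire no new relations when $k \geq 3\dim M + 20$ is fixed. The main step is a rational $h$-principle, valid over bases of any dimension, which turns fibrations into smooth bundles after a product with $\bR^3$. The number three is optimal.
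\end{abstract}
\maketitle

\section{Statement}

Call a smooth manifold \emph{tame} if it is the interior of a compact one; closed manifolds are allowed. Let $M$ be a connected tame $m$-manifold. A topological fibre bundle $E \to B$ with fibre $M \times \bR^k$ has an underlying fibration with fibre $M$, and a stable vertical tangent bundle $E \to B\Top$. Such pairs are classified by $B\hAut(T^sM)$, where $\hAut(T^sM)$ is the monoid of homotopy automorphisms of $M$ over $B\Top$, so there is a map
\begin{equation}\tag{$\dagger$}\label{eq:stab}
B\Homeo(M \times \bR^k) \lra B\hAut(T^sM).
\end{equation}
We call the cohomology classes of its target \emph{stable} characteristic classes.

Since the work of Mazur \cite{Mazur} and of Casson and Gottlieb \cite{CG} one knows how to pass back from fibrations to bundles, provided that $k$ may grow with the dimension of the base. If $k$ is fixed then one expects the stable classes to satisfy additional relations in high degrees. For smooth bundles they do, as the vertical tangent bundle has $p_i = 0$ for $2i > m+k$. When $M$ is a point the map \eqref{eq:stab} is $B\Top(k) \to B\Top$. Here Weiss \cite{WeissDalian} discovered that these relations can fail, and Galatius and Randal-Williams \cite{GRW} proved that for $k \geq 6$ there are no rational relations at all. We prove that this happens for every $M$.

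\begin{theorem}\label{thm:top}
For every connected tame $m$-manifold $M$ and every $k \geq 3m+20$ the map
\[
H^*(B\hAut(T^sM);\bQ) \lra H^*(B\Homeo(M \times \bR^k);\bQ)
\]
is injective.
\end{theorem}

There is no restriction on the degree or on the fundamental group. We have not tried to optimise the bound on $k$.

The domain of this map contains much more than Pontryagin classes. If $M$ is parallelisable, for instance, it contains the entire ring $H^*(B\hAut(M);\bQ)$ of characteristic classes of fibrations. The main problem is therefore to realise an arbitrary fibration by a bundle of fixed dimension. It turns out that this can be done smoothly, and that once a vertical tangent bundle has been chosen it costs only three dimensions.

Let $\hAut(TM)$ be the monoid of vector bundle maps $TM \to TM$ which are isomorphisms on fibres and cover homotopy equivalences. The space $B\hAut(TM)$ classifies \emph{tangential $M$-fibrations}: fibrations with a vector bundle on the total space, each of whose fibres is equivalent to the pair $(M,TM)$. By a \emph{rational equivalence} we mean a map whose homotopy fibres are connected and nilpotent and have torsion homotopy groups. Such maps are stable under pullback and induce isomorphisms on rational cohomology.

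\begin{theorem}\label{thm:smooth}
Let $M$ be a connected tame manifold of dimension $m \geq 1$, and suppose that either
\begin{enumerate}[(i)]
\item\label{it:sc} $M$ is simply connected, and all groups and monoids below are replaced by their identity components, or
\item\label{it:thick} $M$ is homotopy equivalent to a finite complex of dimension $h$ with $2h < m$.
\end{enumerate}
Then there is a homotopy commutative diagram
\[
\begin{tikzcd}
B\Diff(M) \rar \drar & B' \rar \dar{\simeq_\bQ} & B\Diff(M \times \bR^3) \dar\\
& B\hAut(TM) \rar & B\hAut(T(M \times \bR^3))
\end{tikzcd}
\]
in which the middle vertical map is a rational equivalence, the top composite and the bottom map are given by product with $\bR^3$, and the two remaining maps take derivatives.
\end{theorem}

This contains both an existence and a uniqueness statement. Rationally, every tangential $M$-fibration comes from a smooth $M \times \bR^3$-bundle, and the product of a smooth $M$-bundle with $\bR^3$ depends only on its tangential fibration. Case (\ref{it:thick}) also accounts for the relations among stable classes of \emph{smooth} bundles. For $k \geq m+4$, any such relation which holds for all smooth $M \times \bR^k$-bundles already holds for all tangential $M \times \bR^{k-3}$-fibrations, so is forced by the rank of a vector bundle. In particular there are no relations among the classes of fibrations.

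\begin{corollary}\label{cor:complex}
Let $X$ be a connected finite complex of dimension $h$. There is a parallelisable tame manifold $N \simeq X$ of dimension $2h+4$ for which
\[
H^*(B\hAut(X);\bQ) \lra H^*(B\Diff(N);\bQ)
\]
is injective.
\end{corollary}

The same method applies to embeddings. Write $\Mono(T\Sigma,TM)$ for the space of vector bundle monomorphisms. In positive codimension it is equivalent to the space of immersions of $\Sigma$ in $M$.

\begin{theorem}\label{thm:emb}
Let $\Sigma$ be a closed submanifold of an arbitrary manifold $M$ of positive dimension. For each $j \geq 2$ there is a dashed homomorphism making both triangles commute in the following diagram of homotopy groups, based at the inclusion.
\[
\begin{tikzcd}
\pi_j\Emb(\Sigma,M) \otimes \bQ \rar \dar & \pi_j\Emb(\Sigma,M \times \bR^3) \otimes \bQ \dar\\
\pi_j\Mono(T\Sigma,TM) \otimes \bQ \rar \arrow[ur,dashed] & \pi_j\Mono(T\Sigma,T(M \times \bR^3)) \otimes \bQ
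\end{tikzcd}
\]
\end{theorem}

\begin{remark}
Formality of the little discs operads has been used to study embeddings into \emph{Euclidean} spaces by Arone, Lambrechts and Voli\'c \cite{ALV} and by Fresse, Turchin and Willwacher \cite{FTW}, among others. The work closest to ours is that of Krannich and Kupers \cite{KK}. They show that $B\Top(d) \to B\Top$ is onto on rational homotopy groups for $d \geq 6$. For suitable $2$-connected fibres they show how to alter the vertical tangent bundle of a \emph{given} topological bundle while keeping its underlying fibration. Theorem~\ref{thm:smooth} answers the complementary question of which fibrations underlie a bundle in the first place. One ingredient of \cite{KK}, inspired by Boavida de Brito and Horel \cite{BH}, is that stabilising twice kills the oriented automorphisms of the rational little discs operad. We share with these two papers the idea of working in an extra Euclidean factor, where one does not interfere with the symmetries of the first factor.
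\end{remark}

\subsection{Strategy}

Embedding calculus replaces $M \times \bR^3$ by a presheaf on the category of discs, and we rationalise this presheaf relative to its tangential part. Theorems~\ref{thm:smooth} and~\ref{thm:emb} then come from two observations.
\begin{enumerate}[(i)]
\item The little $3$-discs operad acts on $M \times \bR^3$, naturally in $M$. After rationalisation this operad receives a map from the commutative operad, so $M \times \bR^3$ becomes a commutative algebra under disjoint union.
\item Factorisation homology with coefficients in a commutative algebra depends only on the tangential homotopy type of a manifold.
\end{enumerate}

For Theorem~\ref{thm:top} we must also reduce a stable Euclidean bundle on the total space of a fibration to bounded rank. For this we use the theorem of \cite{GRW}, which we do not reprove. We read it as saying that $B\Top(6) \to B\Top$ is a dominant map in the sense of algebraic geometry. In characteristic zero such a map has a section near a generic point, and Whitney sum moves any bundle into generic position.

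\subsection{Compact fibres and optimality}

Bundles with compact fibres are subject to further rational obstructions, coming from algebraic $K$-theory \cite{DWW,NS}. A single circle removes them.

\begin{theorem}\label{thm:compact}
Let $M$ be the interior of a compact connected manifold $W$ of positive dimension, and let $E \to B$ be a tangential $M$-fibration over a closed connected oriented smooth manifold. Suppose that $M$ and $B$ are simply connected, or that $M$ is as in Theorem~\ref{thm:smooth}\,(\ref{it:thick}). After pullback along a map of non-zero degree from another such manifold, $E$ is fibre homotopy equivalent to a smooth bundle with fibre $M \times \bR^3$, and $E \times S^1$ to a smooth bundle with fibre $W \times D^3 \times S^1$.
\end{theorem}

Here the new base is closed, connected and oriented, but is not claimed to be simply connected. The construction behind this theorem also shows that three dimensions are needed.

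\begin{proposition}\label{prop:sharp}
Theorem~\ref{thm:smooth}\,(\ref{it:sc}) is false for $M = S^7$ if $\bR^3$ is replaced by $\bR^2$.
\end{proposition}

Throughout we work with $\infty$-categories, and limits, colimits and fibres are meant in the homotopical sense. We write $X \mapsto X_\bQ$ for localisation with respect to rational homology \cite{Bousfield}, and call its values \emph{local} spaces. This functor preserves finite products and is the usual rationalisation on simply connected spaces. Local spaces are closed under limits.

\section{Destabilising Euclidean bundles}

The goal of this section is the following form of algebraic independence, which is stable under base change.

\begin{proposition}\label{prop:destab}
Let $E \to B$ be a fibration over a connected base whose fibre is a connected finite complex of dimension $\leq h$, let $\xi \colon E \to B\Top$ be a map, and let $d \geq 2h+16$. Then there is a map $B' \to B$, injective on rational cohomology, such that the pullback of $\xi$ to $B' \times_B E$ lifts to $B\Top(d)$.
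\end{proposition}

\subsection{Proofs of Corollary~\ref{cor:complex} and Theorem~\ref{thm:top}, assuming Theorem~\ref{thm:smooth} and Proposition~\ref{prop:destab}}

Let $X$ be a connected finite complex of dimension $\leq h$, and let $M_1 \simeq X$ be a parallelisable tame manifold of dimension $2h+1$, such as an open regular neighbourhood in $\bR^{2h+1}$. Any fibration with fibre $X$ becomes a tangential $M_1$-fibration when given the trivial vector bundle. By Theorem~\ref{thm:smooth}\,(\ref{it:thick}), its pullback along some rational equivalence is equivalent to a smooth $M_1 \times \bR^3$-bundle with trivial vertical tangent bundle. Applied to the universal fibration this proves Corollary~\ref{cor:complex}.

For Theorem~\ref{thm:top} take $h = m$, and let $M_1$ be the total space of the normal bundle $\nu$ of an embedding $M \subset \bR^{2m+1}$. Let $E \to B = B\hAut(T^sM)$ and $\xi \colon E \to B\Top$ be universal, and set $d = k-m-4 \geq 2m+16$. By the previous paragraph and Proposition~\ref{prop:destab}, there is a map $B'' \to B$ from a CW complex, injective on rational cohomology, over which
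\begin{enumerate}[(i)]
\item $E$ is equivalent to a smooth $M_1 \times \bR^3$-bundle $E''$ with trivial vertical tangent bundle, and
\item $\xi$ is represented by an $\bR^d$-bundle $\zeta$ on $E''$.
\end{enumerate}
The total space of $\zeta$ is a topological fibre bundle over $B''$. As $B\Top(d) \to B\Top$ is $d$-connected \cite[Essay V, \S5]{KS} and $d > m$, the restriction of $\zeta$ to a fibre of $E''$ is isomorphic to $TM \oplus \bR^{d-m}$. The fibre of the new bundle is therefore the total space of $\nu \oplus \bR^3 \oplus TM \oplus \bR^{d-m}$, which is $M \times \bR^k$. Its underlying fibration is $E$ and its stable vertical tangent bundle is $\xi$. Thus $B'' \to B$ factors through \eqref{eq:stab}, which is consequently injective on rational cohomology. \qed

\subsection{Sections near a generic point}

In this subsection an \emph{algebra} is an unbounded $E_\infty$-algebra over $\bQ$, and $C^*(Z)$ is the algebra of rational cochains on $Z$. Free algebras are the free graded-commutative ones. Finite type refers to rational cohomology.

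\begin{lemma}\label{lem:generic}
Let $Y_0$, $Y_1$ and $K$ be simply connected spaces of finite type, with $Y_1$ and $K$ being $(h+1)$-connected and $K$ a product of spaces $K(\bQ,2j)$. Let $E \to B$ be as in Proposition~\ref{prop:destab}, and let
\[
q \colon Y_1 \lra K, \qquad g \colon Y_0 \times E \lra K
\]
be maps such that $q$ and $g|_{Y_0 \times \{*\}}$ are injective on rational cohomology. Then the fibration $B' \to B$ with fibres
\[
B'_b = Y_0 \times_{\Map(E_b,K)} \Map(E_b,Y_1)
\]
is injective on rational cohomology.
\end{lemma}

\begin{proof}
The algebra $R = C^*(K)$ is free on generators of even degree. Adjoin a generator $u$ of degree $2$ and invert all non-zero homogeneous elements, to obtain an algebra $F$ with cohomology $F^0[u^{\pm 1}]$ for a field $F^0$. By hypothesis $F \otimes_R C^*(Y_0)$ and $F \otimes_R C^*(Y_1)$ are non-zero.

\emph{Step 1: a field.} We map $F \otimes_R C^*(Y_1)$ to an algebra $\Lambda$ with cohomology $\Lambda^0[u^{\pm1}]$ for a field $\Lambda^0$. (Compare the height zero case of \cite{BSY}.) If $x$ is a non-invertible homogeneous class in a non-zero algebra $A$, and $\bQ[x]$ is the free algebra on $x$, then $A \otimes_{\bQ[x]} \bQ \neq 0$. For $x$ even this is because it is the cone of multiplication by $x$. For $x$ odd, the module $\bQ[x]$ is an extension of two shifts of $\bQ$, so $A$ is an extension of two shifts of $A \otimes_{\bQ[x]} \bQ$. Moreover, filtered colimits of non-zero algebras are non-zero. We may therefore run through all the homogeneous classes in a well-ordering, killing each one whose image is not invertible, and repeat this countably many times. In the resulting non-zero algebra $\Lambda$ every homogeneous class is zero or invertible. Odd classes square to zero, so they vanish.

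\emph{Step 2: a section.} We claim that for every algebra $A$ the map
\begin{equation}\label{eq:smoothmap}
\Map(\Lambda,A) \lra \Map(R,A)
\end{equation}
has a section over each component which it hits. Choose a transcendence basis $\{x_\alpha\}$ of $\Lambda^0$ over $F^0$, giving a map to $\Lambda$ from the free algebra $R' = R[u,x_\alpha]$. Since $\Map(R,A)$ is a direct factor of $\Map(R',A)$, it suffices to show that $\Map(\Lambda,A) \to \Map(R',A)$ maps each component by an equivalence to a component.

The cohomology of $\Lambda \otimes_{R'} \Lambda$ is $(\Lambda^0 \otimes_{F^0(x_\alpha)} \Lambda^0)[u^{\pm1}]$. As $\Lambda^0$ is a separable algebraic extension of $F^0(x_\alpha)$, the multiplication $\Lambda \otimes_{R'} \Lambda \to \Lambda$ is a localisation at a set of idempotents. So for any fibre $\Xi = \Map_{R'}(\Lambda,A)$, the diagonal $\Xi \to \Xi \times \Xi$ is the inclusion of those components where the two maps agree on cohomology. Hence $\Xi$ is discrete, and its points lie in distinct components of $\Map(\Lambda,A)$. This proves the claim.

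\emph{Step 3: a retraction.} Let $A = \Lambda \otimes_R C^*(Y_0)$. It is the tensor product over $F$ of two non-zero algebras, so it is non-zero. For a space $Z$ write $Z(A) = \Map(C^*(Z),A)$. The map $g$ and the tautological point of $Y_0(A)$ give a map $E \to K(A)$. As $E$ is connected, it lands in the component of the structure map $R \to A$. This component is hit by \eqref{eq:smoothmap}, which factors through $Y_1(A)$, so by Step 2 there is a lift $E \to Y_1(A)$. We obtain a section of the fibration over $B$ with fibres
\begin{equation}\label{eq:points}
Y_0(A) \times_{\Map(E_b,K(A))} \Map(E_b,Y_1(A)).
\end{equation}

By the Eilenberg--Moore theorem, $Z \mapsto Z(A)$ preserves pullbacks of simply connected spaces of finite type. The spaces of maps from a finite complex of dimension $\leq h$ to $Y_1$ or $K$ are of this kind. By induction over the cells of $E_b$, the natural map from $B'_b(A)$ to \eqref{eq:points} is therefore an equivalence. So we have algebra maps $C^*(B'_b) \to A$, natural in $b \in B$. Compose them with a linear retraction $A \to \bQ$ of the unit and take the limit over $B$. The result is a retraction of $C^*(B) \to C^*(B')$.
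\end{proof}

\subsection{Proof of Proposition~\ref{prop:destab}}

We use two results about $B\STop(a)$ for even $a \geq 6$: it has finite type \cite{Kupers}, and the Pontryagin classes are algebraically independent in its rational cohomology \cite[Theorem 1.1]{GRW}.

Splitting off the orientation line, we may suppose that $\xi$ is oriented, provided that we now allow $d \geq 2h+15$. Let $B_d \to B$ be the fibration whose fibre at $b$ is the space of lifts of $\xi|_{E_b}$ to $B\STop(d)$. Define $B_d^\bQ \to B$ similarly using $B\STop(d)_\bQ \to B\STop_\bQ$. As $\STop/\STop(d)$ is $(d-1)$-connected and $d \geq h+2$, these spaces of lifts are simply connected, and induction over cells shows that $B_d \to B_d^\bQ$ is a rational equivalence. It thus suffices to find a map $B' \to B$ which is injective on rational cohomology and factors through $B_d^\bQ$; then $B_d \to B$ has the required properties.

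Call a map to $B\STop(r)_\bQ$ a \emph{rational bundle} of rank $r$. Let $q_i \in H^{4i}(B\STop;\bQ)$ be the components of the Pontryagin character. They are additive under Whitney sum and identify $B\STop_\bQ$ with $\prod_{i \geq 1} K(\bQ,4i)$. What we need is a rational bundle of rank $\leq d$ on $B' \times_B E$ with the same classes $q_i$ as $\xi$.

Put $s = \lfloor (h+1)/4 \rfloor$, so that $2s \leq h$, and write $q_{\leq s} = (q_1,\dots,q_s)$. These classes identify $B\SO(2s+1)_\bQ$ with $\prod_{i \leq s}K(\bQ,4i)$. For any tuple of classes $c = (c_1,\dots,c_s)$ of the appropriate degrees there is thus a rational bundle $V(c)$ of rank $2s+1$ with $q_{\leq s} = c$. For $i > s$ it has $q_i = f_i(c)$, for universal polynomials $f_i$.

Let $Y_0 = B\STop(6)_\bQ$, with universal rational bundle $\theta$. As the $q_i(\theta)$ are algebraically independent, so are the classes
\begin{equation}\label{eq:independent}
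q_i(\theta) + f_i(-q_{\leq s}(\theta)), \qquad i > s.
\end{equation}
Let $a \in \{h+7,h+8\}$ be even and let $Y_1$ be the $(h+1)$-connected cover of $B\STop(a)_\bQ$, which is the fibre of $q_{\leq s}$. Let
\[
q = (q_i)_{i>s} \colon Y_1 \lra K = \prod_{i>s}K(\bQ,4i).
\]
The rational bundle $\theta \oplus V(-q_{\leq s}(\theta))$ has rank $2s+7 \leq a$ and $q_{\leq s} = 0$, so defines a map $Y_0 \to Y_1$. This map pulls the $q_i$ back to the classes \eqref{eq:independent}, so $q$ is injective on rational cohomology.

On $Y_0 \times E$ let $V = V(q_{\leq s}(\xi) - q_{\leq s}(\theta))$, and let $g \colon Y_0 \times E \to K$ have components $q_i(\xi) - q_i(\theta) - q_i(V)$. On $Y_0 \times \{*\}$ these are the negatives of \eqref{eq:independent}. Lemma~\ref{lem:generic} applies, and gives $B' \to B$ together with a map $B' \to Y_0$ and a lift $\eta \colon B' \times_B E \to Y_1$ of $g$. The rational bundle $\eta \oplus \theta \oplus V$ has the same $q_i$ as $\xi$ for all $i$, and its rank is $a + 6 + 2s + 1 \leq 2h+15$. \qed

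\section{Rational embedding calculus}

\subsection{Recollections on presheaves}

Let $\Man_n$ be the $\infty$-category of smooth $n$-manifolds without boundary and embeddings, and $\Disc_n$ its full subcategory of finite disjoint unions of copies of $\bR^n$. Let $\cP_n$ be the category of presheaves of spaces $P$ on $\Disc_n$ with $P(\varnothing) \simeq *$. A manifold $N$ gives the presheaf $\y_N = \Emb(-,N)$. Write $\cO(N)$ for the poset of open subsets of $N$ which lie in $\Disc_n$.

\begin{lemma}\label{lem:cover}
For any $m$-manifold $M$ and any $k \geq 0$ the map
\[
\colim_{U \in \cO(M)} \y_{U \times \bR^k} \lra \y_{M \times \bR^k}
\]
is an equivalence, and $\cO(M) \to (\Disc_m)_{/M}$ is cofinal.
\end{lemma}

\begin{proof}
The value of $\y_N$ on $r$ discs is naturally equivalent to the space of configurations of $r$ framed points in $N$. The configurations in $U \times \bR^k$ form an open subset of those in $M \times \bR^k$. For a given configuration, the $U$ which contain its projection form a non-empty cofiltered poset, so the first claim follows from \cite[Theorem A.3.1]{HA}. For an embedding $e \colon U' \to M$ with $U' \in \Disc_m$, the comma category of objects of $\cO(M)$ under $e$ has the homotopy type of the fibre of $\colim_U \Emb(U',U) \to \Emb(U',M)$ over $e$. This is contractible by the case $k = 0$.
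\end{proof}

In particular
\begin{equation}\label{eq:maps}
\Map(\y_N,P) \simeq \lim_{U \in \cO(N)} P(U).
\end{equation}
For $P = \y_{N'}$ this is the limit of Weiss' embedding calculus tower \cite{WeissEmb,BW}. The convergence theorem of Goodwillie, Klein and Weiss \cite{GW,GK} says that
\begin{equation}\label{eq:GKW}
\Emb(N,N') \lra \Map(\y_N,\y_{N'})
\end{equation}
is an equivalence if $N$ is the interior of a compact $n$-manifold built from handles of index $\leq n-3$. This applies to $N = M \times \bR^3$ for any tame $M$.

The passage from embeddings to diffeomorphisms is standard, the second half of the proof being the argument of \cite{Mazur}.

\begin{lemma}\label{lem:diff}
If $N$ is tame then $\Diff(N) \to \Emb(N,N)$ is an equivalence onto the invertible components.
\end{lemma}

\begin{proof}
Write $N = W \cup \partial W \times [0,\infty)$ and $W_i = W \cup \partial W \times [0,i]$. Restriction to $W_i$ is an equivalence on $\Emb(N,N)$ and a fibration on $\Diff(N)$. The group of diffeomorphisms fixing $W_i$ is contractible, by pushing out to infinity. So the map is an equivalence onto a union of components.

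Let $f$ and $f'$ be embeddings which are inverse up to isotopy. Given an embedding $a \colon W_i \to \operatorname{int} W_j$ isotopic to $f$, isotopy extension provides an embedding $b \colon W_j \to \operatorname{int} W_l$ isotopic to $f'$, for some $l > j$, such that $ba$ is the inclusion. Continue in this way, alternating the roles of $f$ and $f'$. The embeddings isotopic to $f$ extend one another, and their union is a diffeomorphism isotopic to $f$.
\end{proof}

\subsection{Rational presheaves}

The full subcategory of $\Disc_n$ on $\bR^n$ is $B\OO(n)$. Let $\cT_n$ be the category of presheaves on it, or equivalently of spaces with a vector bundle of rank $n$. Restriction gives a functor $t \colon \cP_n \to \cT_n$ with $t\y_N = TN$, and the automorphisms of $TN$ in $\cT_n$ form the monoid $\hAut(TN)$. The functor $t$ has a fully faithful right adjoint $\rho$, given by $\rho\xi(U) = \prod_i \xi(U_i)$ where the $U_i$ are the components of $U$.

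\begin{definition}
A presheaf $P \in \cP_n$ is \emph{rational} if all fibres of the maps $P(U) \to \rho tP(U)$ are local. Write $\cR_n \subset \cP_n$ for the full subcategory of these.
\end{definition}

\begin{lemma}\label{lem:L}
The inclusion $\cR_n \subset \cP_n$ has a left adjoint $L$, where $LP(U)$ is the fibrewise localisation of $P(U) \to \rho tP(U)$, and $tL \simeq t$. If $Q$ is rational then the fibres of $\Map(P,Q) \to \Map(tP,tQ)$ are local.
\end{lemma}

\begin{proof}
Taking fibres identifies presheaves over $\rho tP$ with presheaves on the category of elements of $\rho tP$. Define $LP$ by localising objectwise there. If $U$ has at most one component then the fibres of $P(U) \to \rho tP(U)$ are contractible, so $LP \in \cP_n$ and $tLP \simeq tP$. The fibre of $\Map(P,Q) \to \Map(tP,tQ)$ over $f$ is the space of maps $P \to (\rho f)^*Q$ over $\rho tP$. If $Q$ is rational then this is a space of maps to an objectwise local presheaf. It is therefore local, and is unchanged if $P$ is replaced by $LP$.
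\end{proof}

We shall prove the following two propositions in Sections~\ref{sec:comm} and~\ref{sec:compare}. In both of them $m \geq 1$ and $n = m+3$.

\begin{proposition}\label{prop:factor}
There is a functor $\Phi \colon \cT_m \to \cR_n$ with equivalences
\[
\Phi(TM) \simeq L\y_{M \times \bR^3} \quad\text{and}\quad t\Phi(\xi) \simeq \xi \oplus \bR^3,
\]
natural in $M \in \Man_m$ and in $\xi \in \cT_m$ respectively.
\end{proposition}

\begin{proposition}\label{prop:compare}
Let $M$ and $M'$ be $m$-manifolds, with $M$ homotopy equivalent to a finite complex of dimension $h \leq m$. Put $N = M \times \bR^3$ and $N' = M' \times \bR^3$, and consider
\[
\lambda \colon \Map(\y_N,\y_{N'}) \lra \Map(L\y_N,L\y_{N'}) \simeq \Map(\y_N,L\y_{N'}).
\]
\begin{enumerate}[(i)]
\item\label{it:torsion} The groups $\pi_j$ of the fibres of $\lambda$ are torsion for $j \geq 1$, at every basepoint.
\item\label{it:power} If $M'$ is tame and simply connected then, at every basepoint of the source, each element of $\pi_1$ of the target has a positive power in the image of $\lambda$.
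\item\label{it:stable} If $2h < m$ then the fibres of $\lambda$ are non-empty and simply connected.
\end{enumerate}
\end{proposition}

\subsection{Proofs of Theorems~\ref{thm:smooth} and~\ref{thm:emb}, assuming Propositions~\ref{prop:factor} and~\ref{prop:compare}}

For Theorem~\ref{thm:smooth} let $N = M \times \bR^3$. By \eqref{eq:GKW} and Lemma~\ref{lem:diff} we have $\Diff(N) \simeq \Aut(\y_N)$. Proposition~\ref{prop:factor} gives a commutative diagram
\[
\begin{tikzcd}
B\Diff(M) \rar \dar & B\Diff(N) \dar{B\lambda} \drar\\
B\hAut(TM) \rar{\Phi} & B\Aut(L\y_N) \rar{t} & B\hAut(TN)
\end{tikzcd}
\]
whose bottom composite is product with $\bR^3$. Let $B'$ be the pullback of $\Phi$ and $B\lambda$, after passing to identity components in case (\ref{it:sc}). It remains to see that $B\lambda$ is a rational equivalence.

In case (\ref{it:sc}) it is a map of simply connected spaces. By parts (\ref{it:torsion}) and (\ref{it:power}) of Proposition~\ref{prop:compare} it has torsion kernel and cokernel on all homotopy groups, as required. In case (\ref{it:thick}), part (\ref{it:stable}) shows that the map $\lambda$ of endomorphism monoids is a bijection on $\pi_0$, so it matches up the invertible components. By parts (\ref{it:torsion}) and (\ref{it:stable}) the fibre of $B\lambda$ is then simply connected with torsion homotopy groups. This proves Theorem~\ref{thm:smooth}.

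For Theorem~\ref{thm:emb} let $\nu$ be the total space of the normal bundle of $\Sigma$, a tame manifold, and let $G$ be its group of vector bundle automorphisms over $\Sigma$. Proposition~\ref{prop:factor} gives a $G$-equivariant commutative square
\[
\begin{tikzcd}
\Emb(\nu,M) \rar \dar & \Emb(\nu \times \bR^3,M \times \bR^3) \dar{\lambda}\\
\Map(T\nu,TM) \rar{\Phi} & \Map(L\y_{\nu \times \bR^3},L\y_{M \times \bR^3}),
\end{tikzcd}
\]
in which $t\Phi$ is stabilisation and $t\lambda$ is the derivative. Take homotopy orbits. The left column then agrees with $\Emb(\Sigma,M) \to \Mono(T\Sigma,TM)$ on the components of the basepoints. The right column is an isomorphism on $\pi_j \otimes \bQ$ for $j \geq 2$, by \eqref{eq:GKW} and Proposition~\ref{prop:compare}\,(\ref{it:torsion}). The dashed map is $\lambda_*^{-1}\Phi_*$ followed by restriction to $\Sigma \times \{0\}$. \qed

\section{Commutative coefficients}\label{sec:comm}

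\subsection{From little discs to commutative algebras}

Our operads have nullary operations. Write $\sE_3$ for the little $3$-discs operad and $\Com$ for the commutative operad. As localisation preserves finite products, it may be applied aritywise to an operad with one colour. We use the rational formality theorem of Fresse and Willwacher \cite{FW}, which identifies $(\sE_3)_\bQ$, nullary operation included, with the derived Sullivan realisation of the Hopf cooperad $H^*(\sE_3;\bQ)$. The projection of this cooperad to degree zero then gives a map of operads
\begin{equation}\label{eq:formality}
\Com \lra (\sE_3)_\bQ.
\end{equation}
The existence of this map is all we need from formality.

A symmetric monoidal structure is \emph{cocartesian} if it is given by coproducts, and an operad is \emph{unital} if its spaces of nullary operations are contractible. We shall repeatedly use the following fact \cite[Proposition 2.4.3.9]{HA}.
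\begin{itemize}
\item[$(*)$] Algebras over a unital operad in a cocartesian symmetric monoidal category are the same as functors from the category of colours and unary operations.
\end{itemize}

\begin{lemma}\label{lem:comm}
Let $t \colon \cA \to \cB$ be a symmetric monoidal functor whose effect on mapping spaces has local fibres, and suppose that $\cB$ is cocartesian. Then the underlying object of any $\sE_3$-algebra $A$ in $\cA$ admits the structure of a commutative algebra.
\end{lemma}

\begin{proof}
Consider the map of endomorphism operads $\End(A) \to \End(tA)$. By $(*)$ the composite $\sE_3 \to \End(tA)$ factors through $\Com$, so there is a map
\[
\sE_3 \lra \mathsf{O} = \End(A) \times_{\End(tA)} \Com.
\]
The space $\mathsf{O}(r)$ is a fibre of $\Map(A^{\otimes r},A) \to \Map(t(A^{\otimes r}),tA)$, so it is local. Localising, and using \eqref{eq:formality}, we obtain $\Com \to (\sE_3)_\bQ \to \mathsf{O}_\bQ \simeq \mathsf{O} \to \End(A)$.
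\end{proof}

\subsection{The monoidal structure on rational presheaves}

Disjoint union on $\Disc_n$ induces Day convolution on presheaves. It is given by
\[
(P \otimes P')(U) \simeq \coprod_{U = U' \sqcup U''} P(U') \times P'(U''),
\]
since both sides preserve colimits in each variable and agree on representable presheaves. Thus $\cP_n$ is closed under $\otimes$. Its unit $\y_\varnothing$ is initial and $t(P \otimes P') \simeq tP \sqcup tP'$, so by $(*)$ the functor $t$ is symmetric monoidal for the cocartesian structure on $\cT_n$.

The formula also shows that $\rho t(P \otimes P') \simeq \rho tP \otimes \rho tP'$, and that each fibre of $P \otimes P'$ over this presheaf is the product of a fibre for $P$ and a fibre for $P'$. Hence $\cR_n$ is closed under $\otimes$, and $L(P \otimes P') \simeq LP \otimes LP'$. So $L$ is symmetric monoidal \cite[Proposition 2.2.1.9]{HA}.

Sifted colimits exist in $\cR_n$, and are computed by applying $L$ to the objectwise colimit. They are preserved by $t$, and by $\otimes$ in each variable. It follows \cite[\S3.2.3, \S3.2.4]{HA} that the category $\CAlg(\cR_n)$ of commutative algebras has all colimits, that its coproduct is $\otimes$, and that the forgetful functor to $\cR_n$ preserves sifted colimits.

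\subsection{Proof of Proposition~\ref{prop:factor}}

The category $\Disc_m$ is the symmetric monoidal envelope of a unital operad with category of colours $B\OO(m)$. Consider the categories of symmetric monoidal functors
\[
\cA = \Fun^\otimes(\Disc_m,\cR_n) \overset{t}{\lra} \cB = \Fun^\otimes(\Disc_m,\cT_n),
\]
with the pointwise tensor product. By $(*)$ we have $\cB \simeq \Fun(B\OO(m),\cT_n)$, which is cocartesian. A mapping space in $\Fun^\otimes(\Disc_m,\mathcal{C})$ is a limit of finite products of mapping spaces of $\mathcal{C}$, indexed by the twisted arrow category of $\Disc_m^\otimes$, naturally in $\mathcal{C}$. By Lemma~\ref{lem:L}, the effect of $t \colon \cA \to \cB$ on mapping spaces therefore has local fibres.

Define $A \in \cA$ by $A(U) = L\y_{U \times \bR^3}$. Embeddings of discs in the factor $\bR^3$ make it an $\sE_3$-algebra in $\cA$. By Lemma~\ref{lem:comm} it lifts to
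\[
\widetilde{A} \in \CAlg(\cA) \simeq \Fun^\otimes(\Disc_m,\CAlg(\cR_n)).
\]

What remains is the usual calculation of factorisation homology with commutative coefficients, cf.\ \cite[\S5]{AF}. Let $\widetilde{\Phi} \colon \cT_m \to \CAlg(\cR_n)$ be the colimit-preserving extension of $\widetilde{A}|_{B\OO(m)}$, and let $\Phi$ be its composite with the forgetful functor. The functor $U \mapsto \widetilde{\Phi}(TU)$ on $\Disc_m$ is symmetric monoidal and agrees with $\widetilde{A}$ on $B\OO(m)$, so by $(*)$ it is equivalent to $\widetilde{A}$. Thus the two functors
\[
M \longmapsto \Phi(TM) \quad\text{and}\quad M \longmapsto L\y_{M \times \bR^3}
\]
agree on $\Disc_m$. We claim that both are left Kan extended from $\Disc_m$. For the second this follows from Lemma~\ref{lem:cover} with $k = 3$. For the first it follows from that lemma with $k = 0$, because $(\Disc_m)_{/M}$ is sifted \cite[Proposition 5.5.2.15]{HA} and $\Phi$ preserves sifted colimits. So the two functors are equivalent.

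Finally, $t \colon \CAlg(\cR_n) \to \cT_n$ preserves finite coproducts and sifted colimits, so $t\Phi$ preserves all colimits. It agrees with $\xi \mapsto \xi \oplus \bR^3$ on $B\OO(m)$, and hence everywhere. \qed

\section{Comparison with embeddings}\label{sec:compare}

In this section we prove Proposition~\ref{prop:compare}, and keep its notation. Note that $n \geq 4$ and $h \leq n-3$.

\subsection{Configuration spaces}

Fix $x \in (N')^r$. For $S \subset \{1,\dots,r\}$ let $F_S$ be the fibre of the inclusion $\Conf_S(N') \to (N')^S$ over the projection of $x$. It is $(n-2)$-connected by general position, and contractible if $|S| \leq 1$. These spaces form a cube under forgetting points. For $r \geq 2$ the cube $S \mapsto (N')^S$ is cartesian, so the total fibre of $S \mapsto F_S$ is a total fibre of $S \mapsto \Conf_S(N')$. This is $(r-1)(n-2)$-connected, a standard consequence of the higher Blakers--Massey theorem (see \cite{WeissEmb,GW}).

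Each direction of the cube has a section. Indeed, as $N' = M' \times \bR^3$ there are embeddings $\alpha,\beta \colon N' \to N'$ which are isotopic to the identity and have disjoint images. For $i \notin S$ the maps
\[
\alpha^S \times \beta \colon \Conf_S(N') \times N' \lra \Conf_{S \cup \{i\}}(N')
\]
induce sections of $F_{S \cup \{i\}} \to F_S$ up to homotopy, natural in $S$. On homotopy groups, the section in one direction preserves the kernels in the other directions. By induction on $r$ there is thus an isomorphism of cubes
\begin{equation}\label{eq:split}
\pi_jF_S \cong \bigoplus_{S' \subset S} C_j(S'),
\end{equation}
where the maps on the right are projections, and $C_j(\{1,\dots,r\})$ is $\pi_j$ of the total fibre. We abbreviate this last group to $C_{j,r}$. It vanishes unless $r \geq 2$ and $j > (r-1)(n-2)$. If $M'$ is tame and simply connected then it is finitely generated, since the configuration spaces are simply connected with finitely generated homology.

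\subsection{The Moore--Postnikov tower}

Let $P = \y_{N'}$. If $U$ has set of components $S$ then $P(U) \to \rho tP(U)$ is pulled back from $\Conf_S(N') \to (N')^S$. The fibres of $P(U) \to LP(U)$ are therefore fibres $Z$ of the maps $F_S \to (F_S)_\bQ$. They are simply connected because $F_S$ is $2$-connected, and there are natural exact sequences
\begin{equation}\label{eq:fibre}
0 \lra \pi_{j+1}(F_S) \otimes \bQ/\bZ \lra \pi_jZ \lra \operatorname{tors}\pi_j(F_S) \lra 0.
\end{equation}

Let $P \to \cdots \to P_3 \to P_2 \to P_1 = LP$ be the objectwise Moore--Postnikov tower, and put $X_j = \Map(\y_N,P_j)$. Then $\lambda$ is the map $\lim_j X_j \to X_1$. By \eqref{eq:maps}, the fibre of $X_j \to X_{j-1}$ over a given point is the limit over $\cO(N)$ of a diagram of spaces $K(A_j(U),j)$. Here $A_j$ is a presheaf of abelian groups on $\cO(N)$ whose values are the groups $\pi_jZ$, and which inverts isotopy equivalences. Write $H^i(A_j)$ for its derived limits. By obstruction theory the fibre is non-empty if $H^{j+1}(A_j) = 0$. When it is non-empty, its set of components is naturally a torsor for $H^j(A_j)$, and its homotopy groups are $\pi_l = H^{j-l}(A_j)$.

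Call an abelian group \emph{small} if it is torsion and has only finitely many elements of each order. Small groups are closed under subgroups, quotients and extensions, since they are the torsion groups whose primary parts are all artinian.

\begin{lemma}\label{lem:cohomology}
The groups $H^i(A_j)$ are torsion, and they are small if $M'$ is tame and simply connected. They vanish unless
\[
j - i \geq \frac{j}{n-2} - h \quad\text{and}\quad j - i \geq n-2-2h.
\]
\end{lemma}

\begin{proof}
Let $U \in \cO(N)$ have $r$ components, and evaluate $A_j$ on the cube of their unions. Additive functors preserve the decomposition \eqref{eq:split}. So by \eqref{eq:fibre} the derived total fibre of this cube is a single group $A_{j,r}$ in degree zero, which is an extension of $\operatorname{tors}C_{j,r}$ by $C_{j+1,r} \otimes \bQ/\bZ$. This group is torsion, is small if $M'$ is tame and simply connected, and vanishes unless
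\begin{equation}\label{eq:range}
r \geq 2 \quad\text{and}\quad j \geq (r-1)(n-2).
\end{equation}

Filter $\cO(N)$ by the number of components, and apply Weiss' description of the layers of the resulting tower \cite[\S\S7--9]{WeissEmb} to $U \mapsto K(A_j(U),l)$ for all $l$. It identifies the $r$th layer with a space of sections over the unordered configuration space of $r$ points in $N$, trivial near the fat diagonal $\Delta$, of a fibration whose fibre is the total fibre $K(A_{j,r},l)$. Only finitely many layers are non-trivial. So $H^i(A_j)$ has a finite filtration by subquotients of the equivariant cohomology groups
\[
H^i_{\mathfrak{S}_r}(N^r,\Delta;A_{j,r}),
\]
for $r$ satisfying \eqref{eq:range}. Here the equivariant local system $A_{j,r}$ extends over $\Delta$ because $n \geq 3$.

If $N$ is equivalent to a finite complex $X$ of dimension $h$, then $(N^r,\Delta)$ is equivariantly equivalent to $(X^r,\Delta)$. This is a finite relative complex of free $\mathfrak{S}_r$-cells of dimension $\leq rh$. The first two claims follow. Also $H^i(A_j) = 0$ unless $i \leq rh$ for some $r$ satisfying \eqref{eq:range}. In that case, using $h \leq n-3$,
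\[
j - i \geq j - \Big(1 + \frac{j}{n-2}\Big)h \geq \frac{j}{n-2} - h,
\]
and also $j - i \geq (r-1)(n-2-h) - h \geq n-2-2h$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:compare}}

By the first inequality in Lemma~\ref{lem:cohomology}, the connectivity of $X_j \to X_{j-1}$ tends to infinity with $j$. Each assertion about homotopy groups in a given degree therefore involves only finitely many stages of the tower. Part (\ref{it:torsion}) now follows because the groups $H^i(A_j)$ are torsion.

If $2h < m$ then $n-2-2h \geq 2$, so $H^i(A_j) = 0$ for $i \geq j-1$. All the fibres of $X_j \to X_{j-1}$ are then non-empty and simply connected, which gives (\ref{it:stable}).

For (\ref{it:power}) it suffices to treat a single stage. Let $x \in X_j$ and let $\gamma$ be a loop in $X_{j-1}$ based at its image. Use $x$ to identify the set of components of the fibre with $H^j(A_j)$. By naturality of the torsor structure, $\gamma$ acts on this set by an affine map $z \mapsto \phi(z) + c$, with $\phi$ a group automorphism. The orbit of $0$ consists of elements annihilated by the order of $c$, so it is finite because $H^j(A_j)$ is small. Hence a positive power of $\gamma$ preserves the component of $x$, and lifts to a loop at $x$. \qed

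\section{Compact fibres}

\subsection{Wrapping around a circle}

The following is a fibrewise version of the classical device of wrapping up a tame end, cf.\ \cite{Siebenmann}.

\begin{lemma}\label{lem:wrap}
Let $W$ be a compact connected manifold with non-empty boundary, and let $E \to B$ be a smooth bundle with fibre $\operatorname{int}W$ over a closed connected manifold. Then there are a smooth bundle $\overline{E} \to B$ with fibre $W \times S^1$ and a fibre homotopy equivalence $E \times S^1 \to \overline{E}$, whose restriction to $E \times \{*\}$ pulls $T\overline{E}$ back to $TE \oplus \bR$.
\end{lemma}

\begin{proof}
Choose a vector field $v$ on $W$ which points inwards along the boundary. At positive times its flow embeds $\operatorname{int}W$ in itself with relatively compact image. Choose finitely many local trivialisations of $E$ and a subordinate partition of unity $\{\psi_i\}$, with $\psi_1 = 1$ at a basepoint of $B$. Flowing for time $\psi_i(b)$ in the $i$th trivialisation defines a fibrewise embedding $E \to E$. Let $c$ be the composite of all these. It is fibrewise isotopic to the identity and has relatively compact image.

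The manifold $\widehat{E} = \colim(E \overset{c}{\to} E \overset{c}{\to} \cdots)$ submerses onto $B$ and contains $E$ as an open subset, and $c$ extends to a diffeomorphism of it. Let $\gamma(e,s) = (c(e),s/2)$, a diffeomorphism of $\widehat{E} \times [0,\infty)$, and let $O = E \times [0,1)$. Then $\overline{\gamma O}$ is a compact subset of $O$, and the sets $\gamma^{-l}O$ exhaust $\widehat{E} \times [0,\infty)$. Let $\Omega$ be the complement of the compact set $\bigcap_l \gamma^lO$. It is covered by the translates of the compact set $\overline{\gamma O} \setminus \gamma^2O$, and each compact subset of $\Omega$ lies in some $\gamma^{-l}O \setminus \gamma^lO$. So $\gamma$ generates a free, proper and cocompact action on $\Omega$.

The quotient $\overline{E} = \Omega/\gamma$ is a compact manifold. Both it and its boundary submerse onto $B$, so it is a smooth bundle by Ehresmann's theorem. Its interior is the mapping torus of $c \colon \widehat{E} \to \widehat{E}$. The inclusion $E \subset \widehat{E}$ is an equivalence on each fibre and $c|_E$ is homotopic to the identity over $B$, which gives the required equivalence from $E \times S^1$.

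Over the basepoint, $\gamma$ is the time one map of the flow of $v - (\log 2)\,s\,\partial_s$. Each orbit of this flow in $\Omega$ crosses the frontier $\partial W \times [0,1] \cup W \times \{1\}$ of $O$ exactly once, and does so transversely. After rounding the corner this frontier is a copy of $W$, so the fibre of $\overline{E}$ is $W \times S^1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compact}}

The fibration is classified by a map $B \to B\hAut(TM)$, which lifts to the universal cover if $B$ is simply connected. Pull back the rational equivalence of Theorem~\ref{thm:smooth} along it. This gives a rational equivalence $B'' \to B$ over which $E$ is equivalent to a smooth $M \times \bR^3$-bundle. By Thom's theorem on representing homology classes, a closed connected oriented smooth manifold maps to $B''$ with non-zero degree over $B$. This proves the first claim. The second follows by applying Lemma~\ref{lem:wrap} to $W \times D^3$. \qed

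\subsection{Proof of Proposition~\ref{prop:sharp}}

The class $p_3$ is non-zero on $\pi_{12}(B\SO(7))$. As $S^7$ is parallelisable, there is a homomorphism $\pi_{12}(B\SO(7)) \to \pi_5(B\hAut(TS^7))$. It sends a vector bundle to the trivial fibration $S^5 \times S^7 \to S^5$, equipped with the pullback of that bundle along the collapse map to $S^{12}$. If Theorem~\ref{thm:smooth}\,(\ref{it:sc}) held with $\bR^2$ then, after passing to a multiple, there would be a fibre homotopically trivial smooth $S^7 \times \bR^2$-bundle $E \to S^5$ with $p_3(TE) \neq 0$. The lower Pontryagin classes vanish for degree reasons, so the Hirzebruch class $\cL_3(TE)$ would be non-zero on the generator of $H_{12}(E;\bZ)$.

Let $\overline{E}$ be given by Lemma~\ref{lem:wrap}. Its boundary $Z$ is a closed $14$-manifold which fibres over $S^5$ with fibre $S^7 \times S^1 \times S^1$. Combine the map $Z \subset \overline{E} \simeq E \times S^1 \to E \simeq S^5 \times S^7$ with a map $Z \to S^1 \times S^1$ inducing an isomorphism on $\pi_1$. The result
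\[
Z \lra S^5 \times S^7 \times S^1 \times S^1
\]
is an equivalence on the fibres over $S^5$, so is a homotopy equivalence. The class $z \in H_{12}(Z;\bZ)$ corresponding to $S^5 \times S^7 \times \{*\}$ maps to the generator of $H_{12}(E \times \{*\};\bZ)$, so $\langle \cL_3(TZ),z \rangle \neq 0$.

On the other hand, this number is a higher signature of $Z$. Higher signatures for free abelian groups are homotopy invariant \cite{Lusztig}, and they vanish for a product of spheres of positive dimension such as this one, where the higher $\cL$-classes are zero. This is a contradiction. \qed

\begin{thebibliography}{DWW03}

\bibitem[AF15]{AF}
D.~Ayala and J.~Francis, \emph{Factorization homology of topological manifolds}, J. Topol. \textbf{8} (2015).

\bibitem[ALV07]{ALV}
G.~Arone, P.~Lambrechts, and I.~Voli\'c, \emph{Calculus of functors, operad formality, and rational homology of embedding spaces}, Acta Math. \textbf{199} (2007).

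\bibitem[BH21]{BH}
P.~Boavida de Brito and G.~Horel, \emph{On the formality of the little disks operad in positive characteristic}, J. Lond. Math. Soc. \textbf{104} (2021).

\bibitem[Bou75]{Bousfield}
A.~K. Bousfield, \emph{The localization of spaces with respect to homology}, Topology \textbf{14} (1975).

\bibitem[BSY22]{BSY}
R.~Burklund, T.~M. Schlank, and A.~Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929.

\bibitem[BW13]{BW}
P.~Boavida de Brito and M.~Weiss, \emph{Manifold calculus and homotopy sheaves}, Homology Homotopy Appl. \textbf{15} (2013).

\bibitem[CG77]{CG}
A.~Casson and D.~H. Gottlieb, \emph{Fibrations with compact fibres}, Amer. J. Math. \textbf{99} (1977).

\bibitem[DWW03]{DWW}
W.~Dwyer, M.~Weiss, and B.~Williams, \emph{A parametrized index theorem for the algebraic $K$-theory Euler class}, Acta Math. \textbf{190} (2003).

\bibitem[FTW20]{FTW}
B.~Fresse, V.~Turchin, and T.~Willwacher, \emph{On the rational homotopy type of embedding spaces of manifolds in $\bR^n$}, arXiv:2008.08146.

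\bibitem[FW20]{FW}
B.~Fresse and T.~Willwacher, \emph{The intrinsic formality of $E_n$-operads}, J. Eur. Math. Soc. \textbf{22} (2020).

\bibitem[GK15]{GK}
T.~G. Goodwillie and J.~R. Klein, \emph{Multiple disjunction for spaces of smooth embeddings}, J. Topol. \textbf{8} (2015).

\bibitem[GRW23]{GRW}
S.~Galatius and O.~Randal-Williams, \emph{Algebraic independence of topological Pontryagin classes}, J. Reine Angew. Math. \textbf{802} (2023).

\bibitem[GW99]{GW}
T.~G. Goodwillie and M.~Weiss, \emph{Embeddings from the point of view of immersion theory: Part II}, Geom. Topol. \textbf{3} (1999).

\bibitem[KK25]{KK}
M.~Krannich and A.~Kupers, \emph{Pontryagin--Weiss classes and a rational decomposition of spaces of homeomorphisms}, arXiv:2504.20265.

\bibitem[KS77]{KS}
R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Stud. 88, Princeton University Press, 1977.

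\bibitem[Kup19]{Kupers}
A.~Kupers, \emph{Some finiteness results for groups of automorphisms of manifolds}, Geom. Topol. \textbf{23} (2019).

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Lus72]{Lusztig}
G.~Lusztig, \emph{Novikov's higher signature and families of elliptic operators}, J. Differential Geom. \textbf{7} (1972).

\bibitem[Maz61]{Mazur}
B.~Mazur, \emph{Stable equivalence of differentiable manifolds}, Bull. Amer. Math. Soc. \textbf{67} (1961).

\bibitem[NS26]{NS}
F.~Naef and R.~Stoll, \emph{A rational model for the fiberwise THH transfer II: $A_\infty$-algebras}, arXiv:2604.24709.

\bibitem[Sie70]{Siebenmann}
L.~C. Siebenmann, \emph{A total Whitehead torsion obstruction to fibering over the circle}, Comment. Math. Helv. \textbf{45} (1970).

\bibitem[Wei99]{WeissEmb}
M.~Weiss, \emph{Embeddings from the point of view of immersion theory: Part I}, Geom. Topol. \textbf{3} (1999).

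\bibitem[Wei21]{WeissDalian}
M.~Weiss, \emph{Rational Pontryagin classes of Euclidean fiber bundles}, Geom. Topol. \textbf{25} (2021).

\end{thebibliography}

\end{document}
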